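\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Polynomial-time algorithms for Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a genus $g\geq 2$. A word in the generators of the mapping class group specifies a Heegaard splitting, whose diagram may have exponentially many crossings. We give an algorithm that decides whether two such splittings are equivalent, provided that one of them has Hempel distance at least five. A second algorithm computes the Hempel distance exactly, or reports that it is at most four. Both run in time polynomial in the lengths of the words. Consequently, one can decide in polynomial time whether two 3-manifolds given in this way are homeomorphic, whenever one of the splittings has distance greater than $2g$. This condition can itself be tested in polynomial time, and it holds for a random word with probability tending to one.
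\end{abstract}
\maketitle

\section{Introduction}
\label{Sec:Intro}

Heegaard splittings turn questions about closed orientable 3-manifolds into questions about curves in a surface. A splitting is described by finitely many curves. Its properties, however, depend on all the meridians of its two handlebodies, and there are infinitely many of these. We show that in fixed genus, once splittings of small distance are set aside, several basic questions can nevertheless be answered in polynomial time.

Fix $g\geq 2$, a handlebody $V$ of genus $g$ with boundary $S$, and a finite symmetric generating set for the mapping class group $\Gamma$ of $S$. A \emph{meridian} of $V$ is an essential simple closed curve in $S$ that bounds a disc in $V$. The meridians form a subset $\calD(V)$ of the curve graph $\calC(S)$. For $\phi\in\Gamma$, let $\phi V$ be the handlebody with meridians $\phi(\calD(V))$, and let $M_\phi=V\cup_S\phi V$. Every closed orientable 3-manifold of Heegaard genus at most $g$ has this form. The \emph{Hempel distance} $d(\phi)$ is the distance in $\calC(S)$ between $\calD(V)$ and $\calD(\phi V)$ \cite{Hempel}. Mapping classes are entered into our algorithms as words in the generators, and $|\phi|$ denotes the length of the word.

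\begin{theorem}[{\sc Homeomorphism problem}]
\label{Thm:Homeo}
For each $g\geq 2$, there is an algorithm with the following behaviour. Given words $\phi$ and $\psi$, it determines whether $\max\{d(\phi),d(\psi)\}>2g$ and, if so, whether $M_\phi$ and $M_\psi$ are homeomorphic. It runs in time polynomial in $|\phi|+|\psi|$.
\end{theorem}

Maher \cite{Maher} showed that $d(\phi)$ grows linearly along a random walk on $\Gamma$. So, with probability tending to one, a random word gives a manifold that this algorithm can compare with every other genus $g$ input.

Theorem \ref{Thm:Homeo} rests on two results about the splittings themselves. Let $H\leq\Gamma$ be the \emph{handlebody group}, which consists of the mapping classes that extend over $V$. The splittings given by $\phi$ and $\psi$ are \emph{equivalent} if some element of $\Gamma$ takes the pair $(V,\phi V)$ to $(V,\psi V)$. This happens exactly when $\psi\in H\phi H$.

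\begin{theorem}[{\sc Equivalence of Heegaard splittings}]
\label{Thm:Equivalence}
For each $g\geq 2$, there is an algorithm that, given words $\phi$ and $\psi$ with $d(\phi)\geq 5$, decides whether $\psi\in H\phi H$. If so, it finds $h,h'\in H$ with $\psi=h\phi h'$. It runs in time polynomial in $|\phi|+|\psi|$. Moreover, if such $h$ and $h'$ exist, then they can be chosen to have word length $O(|\phi|+|\psi|+1)$ in $\Gamma$.
\end{theorem}

\begin{theorem}[{\sc Hempel distance}]
\label{Thm:Distance}
For each $g\geq 2$, there is an algorithm that, given a word $\phi$, computes $\max\{d(\phi),4\}$ in time polynomial in $|\phi|$.
\end{theorem}

These results have two limitations. First, the algorithm of Theorem \ref{Thm:Distance} does not distinguish between the distances $0,\dots,4$. In particular, it does not decide reducibility. Secondly, the genus is fixed. The degrees of the polynomials depend on $g$, and each algorithm uses a finite amount of data, depending on $g$, whose existence we prove by compactness.

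\subsection{Comparison with previous work}

Birman \cite[Problem 4]{Birman} asked for an algorithm to compute $d(\phi)$. Masur and Schleimer \cite[Theorem 21.1]{MS} gave one that is correct up to an additive error depending on $g$, and Lustig and Moriah \cite{LM} gave a method for obtaining lower bounds. Theorem \ref{Thm:Distance} removes the error above distance four and bounds the running time. The classification of holes in \cite{MS} is an essential ingredient.

Colding, Gabai and Ketover \cite{CGK} gave an algorithm to list the irreducible splittings of a non-Haken hyperbolic 3-manifold without repetition. Johnson \cite{JohnsonIsotopy} treated manifolds with a partially flat angled ideal triangulation. Kuperberg \cite{Kuperberg} proved that the homeomorphism problem for all closed oriented triangulated 3-manifolds is elementary recursive. These results apply to many manifolds that ours do not cover, but they give no polynomial bound. We know of no earlier polynomial-time algorithm for any of the three problems above.

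For curves, as opposed to handlebodies, fast algorithms are available. Lackenby \cite{Lackenby} computes geometric intersection numbers in polynomial time, including on closed surfaces, and we use his algorithm as a subroutine. Bell and Webb \cite{BellWebb} compute distances in the curve graph of a fixed surface in polynomial time, and Baroni \cite{Baroni} estimates them in time that is also polynomial in the genus. From Bell and Webb we take the strategy of building a polynomial-size set of curves that must contain a shortest path. The new difficulty is that the endpoints of the path are not given.

Our search takes place in the hulls introduced by Behrstock, Kleiner, Minsky and Mosher \cite{BKMM}. We show that a solution far from the hull can be moved towards it by a symmetry of the splitting. This is a shortening argument in the spirit of Rips and Sela. The use of limits of handlebodies to produce automorphisms of compression bodies resembles that of Biringer, Johnson and Minsky \cite{BJM}.

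\subsection{Structure of the paper}
Section \ref{Sec:Hulls} recalls what we need about subsurface projections. In Section \ref{Sec:List}, we list the elements of a hull in polynomial time. Section \ref{Sec:Meridians} concerns the meridians of a single handlebody. Section \ref{Sec:Shorten} contains the shortening argument, on which both of the main algorithms depend. We prove Theorem \ref{Thm:Equivalence} in Section \ref{Sec:Equivalence}, and Theorems \ref{Thm:Distance} and \ref{Thm:Homeo} in Section \ref{Sec:Distance}.

\section{Subsurface projections and hulls}
\label{Sec:Hulls}

Fix a hyperbolic metric on $S$. A \emph{curve} is an isotopy class of essential simple closed curves, usually represented by its geodesic. Fix a finite set $\mu$ of curves that fills $S$, contains a meridian of $V$, and contains a curve from each $\Gamma$-orbit. A constant is \emph{uniform} if it depends only on $g$ and these fixed choices. We say that two sets are \emph{near} if their distance is bounded by a uniform constant.

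A \emph{domain} is an essential connected subsurface of $S$ other than a pair of pants, up to isotopy. Annuli and $S$ itself are allowed. For an annulus $Y$, we regard $\partial Y$ as its core curve. We write $Y\subsetneq X$ if $Y$ lies in $X$ and is neither $X$ nor a peripheral annulus of $X$. A curve \emph{misses} a domain $Z$ if it can be isotoped off $Z$, and otherwise it \emph{cuts} $Z$.

A curve $c$ that cuts $Z$ has a projection $\pi_Z(c)$ to the curve graph $\calC(Z)$ \cite{MM2}. For $p\in\Gamma$, we write $\pi_Z(p)$ for $\pi_Z(p\mu)$. For curves or mapping classes $x$ and $y$, let $d_Z(x,y)$ be the diameter of $\pi_Z(x)\cup\pi_Z(y)$. Let $[x,y]_Z$ be the union of the geodesics in $\calC(Z)$ joining $\pi_Z(x)$ to $\pi_Z(y)$.

\begin{definition}
For $x,y\in\Gamma$, let $\Hull_K(x,y)$ be the set of $p\in\Gamma$ such that $\pi_Z(p)$ is within distance $K$ of $[x,y]_Z$ for every domain $Z$.
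\end{definition}

Note that $h\Hull_K(x,y)=\Hull_K(hx,hy)$. In the following theorem, parts (1)--(5) are standard consequences of the work of Masur and Minsky \cite{MM1,MM2}. Parts (6) and (7) are due to Behrstock and Minsky \cite{BM}; see also \cite{BKMM}.

\begin{theorem}
\label{Thm:Facts}
There is a uniform constant $C$ with the following properties.
\begin{enumerate}
\item Each $\calC(Z)$ is $C$-hyperbolic. The projection of a multicurve has diameter at most $C$. If $p,q\in\Gamma$ are equal or adjacent in the Cayley graph, then $d_Z(p,q)\leq C$.
\item If $Z\neq S$ and every vertex of a geodesic in $\calC(S)$ cuts $Z$, then its endpoints $x$ and $y$ satisfy $d_Z(x,y)\leq C$.
\item Any two curves are joined by a geodesic with the following property. Whenever a vertex $v$ cuts a domain $Z\neq S$, one of the endpoints $x$ cuts $Z$ and has $d_Z(v,x)\leq C$. (One selects a component of each multicurve in a tight geodesic.)
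\item Any $p,q\in\Gamma$ are joined by a \emph{hierarchy path} $p=h_0,\dots,h_n=q$ in the Cayley graph. It satisfies $h_u\in\Hull_C(h_t,h_v)$ for $t\leq u\leq v$, and $v-t$ is bounded in terms of $\max_Z d_Z(h_t,h_v)$. Also, if $d_Y(p,q)>C$ and $\partial Y$ cuts $Z$, then $\pi_Z(\partial Y)$ is within $C$ of $[p,q]_Z$.
\item Each curve $c$ has a \emph{completion}: an element $q\in\Gamma$ such that $c\in q\mu$ and $d_Z(q,1)\leq C$ for every $Z$ missed by $c$.
\item Any $x,y,z\in\Gamma$ have a \emph{median}: an element of
\[\Hull_C(x,y)\cap\Hull_C(y,z)\cap\Hull_C(z,x).\]
\item For fixed $K$, the diameter of $\Hull_K(x,y)$ is bounded by a linear function of the word distance from $x$ to $y$, and its cardinality is bounded by a polynomial function of this distance.
\end{enumerate}
\end{theorem}

We also use the description of the Gromov boundary $\partial\calC(Z)$ due to Klarreich \cite{Klarreich} and Hamenst\"adt \cite{Hamenstadt}. If $Z$ is not an annulus, the boundary points are the minimal geodesic laminations $\lambda$ that fill $Z$. For a sequence of curves $c_k$, we have $\pi_Z(c_k)\to\lambda$ if and only if every accumulation point of $c_k$ in the Hausdorff topology contains $\lambda$. If $Z$ is an annulus, there are two boundary points. Convergence to one of them means that every accumulation point contains the core, with leaves spiralling onto it in the corresponding direction.

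\begin{lemma}
\label{Lem:Limits}
\leavevmode
\begin{enumerate}
\item If $p_k\in\Gamma$ leaves every finite set, then there is a domain $Z$ such that a subsequence of $\pi_Z(p_k)$ converges to a point of $\partial\calC(Z)$.
\item Suppose that $\pi_Z(c_k)\to\lambda\in\partial\calC(Z)$, and that the Hausdorff distance between the curves $c_k$ and $c'_k$ tends to zero. Then $\pi_Z(c'_k)\to\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), since $\mu$ fills $S$, we may pass to a subsequence and choose curves $c_k\in p_k\mu$ whose lengths tend to infinity and which have a Hausdorff limit. Take a minimal sublamination of this limit. If it is not a closed curve, let $Z$ be the domain that it fills. If it is a closed curve $\gamma$, then $c_k\neq\gamma$ is simple and follows $\gamma$ for longer and longer. So $c_k$ crosses $\gamma$ with unbounded twisting, and we let $Z$ be the annulus about $\gamma$. For (2), the two sequences have the same accumulation points.
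\end{proof}

\section{Listing a hull}
\label{Sec:List}

\begin{theorem}[{\sc List hull}]
\label{Thm:List}
For each $K$, there is an algorithm that, given a word $\phi$, produces a list of words that includes a representative of every element of $\Hull_K(1,\phi)$. It runs in time polynomial in $|\phi|$.
\end{theorem}

We will show that approximate membership of $p$ in the hull can be read off from a picture of the curves $p^{-1}\mu$ and $p^{-1}\phi\mu$ drawn to a fixed precision. To compute this picture we use \emph{straight line programs}. These are lists of instructions, each of which defines a word to be a letter or the concatenation of two earlier words. Represent each generator of $\Gamma$ by an automorphism of $\pi_1(S)$. A word $p$ then gives a straight line program of size $O(|p|+1)$ for the image of any fixed element of $\pi_1(S)$ \cite{Schleimer}.

\begin{lemma}[{\sc Sketch a curve}]
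\label{Lem:Sketch}
For each $R$, there is a polynomial-time algorithm that, given a word $p$ and $y\in\mu$, outputs an element of a finite set depending only on $R$. We call the output an \emph{$R$-sketch} of $py$. Two curves with a common $R$-sketch are within Hausdorff distance $\epsilon(R)$, where $\epsilon(R)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Form a straight line program for an element $\gamma\in\pi_1(S)$ representing $py$. The distance from the basepoint of $\mathbb H^2$ to the axis of $\gamma$ is at most exponential in $|p|$, and the translation length of $\gamma$ is bounded below. By repeated squaring, form a program for $\gamma^m$, where $m=2^{A(|p|+1)}$ and $A$ is a large constant depending on $R$.

Holt, Lohrey and Schleimer \cite{HLS} showed that in a hyperbolic group, a straight line program can be converted in polynomial time to one for a geodesic word representing the same element. Apply this to $\gamma^m$. By the choice of $m$, the middle third of the resulting word traces a path in $\mathbb H^2$ that stays near the axis. It covers a full period of the axis, with more than $R$ letters to spare at each end. Define the sketch to be the set of subwords of length $R$ of this middle third. It can be read from the program in polynomial time.

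Place one of these subwords with its midpoint at the basepoint. It is a uniform quasi-geodesic that stays near a lift of $py$. It therefore determines this lift, on any fixed ball about the basepoint, up to an error that tends to zero as $R\to\infty$. For a ball of suitable uniform radius, these pieces of lifts cover the whole curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:List}]
By hyperbolicity, there is $K_1$ depending only on $K$ such that a hierarchy path from $1$ to an element of $\Hull_K(1,\phi)$ stays in $\Hull_{K_1}(1,\phi)$.

For words $p$ and $\phi$, define the \emph{$R$-type} of $(p,\phi)$ to be the tuple of $R$-sketches of the curves $p^{-1}y$ and $p^{-1}\phi y$, indexed by $y\in\mu$. There are only finitely many $R$-types. Call one \emph{acceptable} if it arises from some pair of words with $p\in\Hull_{K_1}(1,\phi)$.

We claim that there is $R$ such that, whenever $(p,\phi)$ has an acceptable $R$-type, $p\in\Hull_R(1,\phi)$. Suppose not, and translate each counterexample by $p^{-1}$. For every $k$ we obtain $x_k,y_k,x'_k,y'_k\in\Gamma$ such that
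\[1\notin\Hull_k(x_k,y_k),\qquad 1\in\Hull_{K_1}(x'_k,y'_k),\]
and such that corresponding curves of $x_k\mu$ and $x'_k\mu$, and of $y_k\mu$ and $y'_k\mu$, are within Hausdorff distance $\epsilon(k)$. Let $m_k$ be a median of $1,x_k,y_k$. Since $m_k\in\Hull_C(x_k,y_k)$, it leaves every finite set. By Lemma \ref{Lem:Limits}(1), after passing to a subsequence, $\pi_Z(m_k)\to\lambda\in\partial\calC(Z)$ for some $Z$.

Now $\pi_Z(m_k)$ is near $[1,x_k]_Z$ and $[1,y_k]_Z$. So $\pi_Z(x_k)$ and $\pi_Z(y_k)$ also converge to $\lambda$. By Lemma \ref{Lem:Limits}(2), so do $\pi_Z(x'_k)$ and $\pi_Z(y'_k)$. Hence $[x'_k,y'_k]_Z$ leaves every bounded set. This contradicts $1\in\Hull_{K_1}(x'_k,y'_k)$, and the claim follows.

Fix such an $R$, and build the finite table of acceptable $R$-types into the algorithm. Perform a breadth-first search of the Cayley graph from $1$, retaining an element $p$ only if $(p,\phi)$ has an acceptable type. Repetitions are detected using the quadratic-time solution to the word problem \cite{Mosher}. The search reaches every element of $\Hull_K(1,\phi)$, and it retains only elements of $\Hull_R(1,\phi)$. By Theorem \ref{Thm:Facts}(7), the number of elements examined, and hence the length of each word, is polynomially bounded.
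\end{proof}

\section{Meridians of a handlebody}
\label{Sec:Meridians}

In this section, $U$ is any handlebody with boundary $S$. Let $N_k(U)$ be the set of curves within distance $k$ of $\calD(U)$. So $N_1(U)$ consists of the curves that can be made disjoint from a meridian. Masur and Minsky \cite{MM3} proved that $\calD(U)$ is uniformly quasiconvex in $\calC(S)$. The following surgery procedure comes from their proof.

\begin{lemma}
\label{Lem:Surgery}
Let $a$ and $b$ be meridians of $U$ that cross. Then there are meridians $a=a_0,a_1,\dots,a_r$ and nested sets $a=J_0\supset J_1\supset\dots\supset J_r$ such that, for $s\geq1$:
\begin{enumerate}
\item $J_s$ is an arc, and $a_s$ is represented by the union of $J_s$ and an arc $w_s\subset b$ with the same endpoints;
\item the interior of $w_s$ is disjoint from the interior of $J_{s-1}$;
\item $a_s$ can be made disjoint from $a_{s-1}$.
\end{enumerate}
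The interior of $J_r$ is disjoint from $b$, and $a_r$ can be made disjoint from $b$.
\end{lemma}

\begin{proof}
Suppose that $b$ meets the interior of $J_{s-1}$. If $s>1$, push $w_{s-1}$ off $b$, so that $a_{s-1}$ meets $b$ only in the interior of $J_{s-1}$ and in at most one of its endpoints. Choose discs bounded by $a_{s-1}$ and $b$ that intersect in arcs. An outermost such arc in the second disc cuts off an arc $w_s$ of $b$. Let $J_s\subsetneq J_{s-1}$ be an arc joining its endpoints. Then $J_s\cup w_s$ is simple and bounds a disc in $U$. It is essential in $S$, since two geodesic arcs cannot bound a disc in $S$.

The process terminates because $a\cap b$ is finite. The final curve crosses $b$ at most once. Two meridians have even intersection number, so it can be made disjoint from $b$.
\end{proof}

Fix a uniform constant $K_0\geq 61$, large enough for the proof of Lemma \ref{Lem:Wild}.

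\begin{definition}
A domain $Z\neq S$ is \emph{tame} for $U$ if every meridian of $U$ cuts $Z$ and $\pi_Z(\calD(U))$ has diameter at most $K_0$. Otherwise it is \emph{wild} for $U$.
\end{definition}

\begin{theorem}[Masur--Schleimer {\cite[Theorems 10.1 and 12.1]{MS}}]
\label{Thm:Holes}
Suppose that $Z$ is wild for $U$, is cut by every meridian, and contains no meridian. Then $Z$ is not an annulus. It is a component of the horizontal boundary of an $I$-bundle in $U$, whose horizontal boundary lies in $S$ and whose base supports a pseudo-Anosov map.
\end{theorem}

\begin{lemma}
\label{Lem:Wild}
Let $Z$ be wild for $U$, and let $a$ be a meridian. Then at least one of the following holds:
\begin{enumerate}
\item every component of $\partial Z$ lies in $N_1(U)$;
\item $a$ cuts $Z$, and there is a non-peripheral curve $c$ in $Z$ such that $c\in N_1(U)$ and $\pi_Z(c)$ is near $\pi_Z(a)$.
\end{enumerate}
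In both cases, every component of $\partial Z$ lies in $N_2(U)$.
\end{lemma}

\begin{proof}
If some meridian misses $Z$ or lies in $Z$, then (1) holds. So assume that Theorem \ref{Thm:Holes} applies.

Suppose first that $\chi(Z)\geq-2$. A non-orientable surface of Euler characteristic at least $-1$ supports no pseudo-Anosov map \cite[Section 2]{MS}, so the $I$-bundle is a product. Let $c$ be a curve in $\pi_Z(a)$. The vertical annulus $c\times I$ is incompressible. It is not boundary parallel, because its boundary curves are non-peripheral in disjoint subsurfaces of $S$. Boundary-compressing it gives a meridian disjoint from $c$.

Now suppose that $\chi(Z)\leq-3$. Since $Z$ is wild, there is a meridian $b$ with $d_Z(a,b)\geq K_0/2$. Apply Lemma \ref{Lem:Surgery}, with $a$ and $b$ in minimal position with $\partial Z$.

Remove the bigons between $a_s=J_s\cup w_s$ and $\partial Z$ one at a time. Each removal deletes two consecutive intersection points. The side of a bigon is never an unaltered sub-arc of $J_s$ or of $w_s$. So the points that survive on $J_s$ are consecutive along $a$, and those that survive on $w_s$ are consecutive along $b$. If three survive on $J_s$, then $a_s$ shares an arc in $Z$ with $a$, up to isotopy. The same holds for $w_s$ and $b$. Thus, $a_s$ shares an arc in $Z$ with $a$ or with $b$, or else it meets $Z$ in at most two arcs.

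Every $a_s$ cuts $Z$. Let $s$ be the first index for which $a_s$ shares no arc in $Z$ with $a$. This exists because $\pi_Z(a_r)$ is near $\pi_Z(b)$. Since $a_s$ is disjoint from $a_{s-1}$, the projection $\pi_Z(a_s)$ is near $\pi_Z(a)$. As $K_0$ is large, $a_s$ shares no arc with $b$ either. So it meets $Z$ in at most two arcs. Cutting $Z$ along these leaves a component of negative Euler characteristic, and one of its boundary curves $c$ is non-peripheral in $Z$. This curve is disjoint from $a_s$, which gives (2).
\end{proof}

We also need to recognise the curves in $N_1(V)$. Linton \cite{Linton} extended Stallings folding to graphs whose edges are labelled by straight line programs. For fixed $k$, his algorithm constructs in polynomial time the folded graph of a subgroup of a free group, from straight line programs for $k$ generators. The rank of the subgroup can be read from this graph.

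\begin{lemma}[{\sc Disjoint from a meridian}]
\label{Lem:Test}
Given a word $p$ and $y\in\mu$, one can decide in time polynomial in $|p|$ whether $py\in N_1(V)$.
\end{lemma}

\begin{proof}
By the loop theorem, $py\in N_1(V)$ if and only if $\pi_1(pX)\to\pi_1(V)$ fails to be injective for some component $X$ of $S-y$. Fix a free basis of $\pi_1(X)$, which has at most $2g-1$ elements. Form straight line programs for the images of this basis in $\pi_1(V)$. Finitely generated free groups are Hopfian, so the map is injective exactly when its image has the same rank as $\pi_1(X)$. This is decided by Linton's algorithm.
\end{proof}

\section{Shortening by symmetries}
\label{Sec:Shorten}

We now study paths in $\Gamma$ that stay close to the meridians of two handlebodies for a long time. The first step is to find meridians of bounded length along such a path.

\begin{lemma}
\label{Lem:Short}
For each $K$, there are a constant $L$ and a finite set of curves $\calX$ with the following property. Let $U$ be a handlebody with boundary $S$, and let $x,y\in\Gamma$ satisfy:
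\begin{enumerate}
\item $d_Z(1,x)\leq K$ and $d_Z(1,y)\leq K$ for all $Z\neq S$;
\item $d_S(1,x)\geq L$, $d_S(1,y)\geq L$, and $\pi_S(1)$ is within $K$ of $[x,y]_S$;
\item $\pi_S(x)$ and $\pi_S(y)$ are within $K$ of $\calD(U)$.
\end{enumerate}
Then $\calX$ contains a meridian of $U$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $k$, there are $U_k,x_k,y_k$ satisfying the hypotheses with $L=k$, such that $U_k$ has no meridian of length at most $k$. By (1) and Lemma \ref{Lem:Limits}(1), we may assume that $\pi_S(x_k)$ and $\pi_S(y_k)$ converge to points $\lambda^-$ and $\lambda^+$ of $\partial\calC(S)$. These are distinct, by (2).

By (3), there are meridians $a_k$ and $b_k$ of $U_k$ that also converge to $\lambda^-$ and $\lambda^+$. We may assume that they have Hausdorff limits. The closure of each leaf of the first limit contains $\lambda^-$, and the closure of each leaf of the second contains $\lambda^+$. Since $\lambda^-$ and $\lambda^+$ cross, every leaf of the first limit crosses every leaf of the second. By compactness there is therefore $\ell$ such that, for all large $k$, every open arc of length $\ell$ in $a_k$ crosses every open arc of length $\ell$ in $b_k$.

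Apply Lemma \ref{Lem:Surgery} to $a_k$ and $b_k$, for $k$ large. The set $J_0$ has length greater than $\ell$, and $J_r$ has length less than $\ell$. Let $J_s$ be the first to have length less than $\ell$. The interior of $w_s$ avoids the interior of $J_{s-1}$, so $w_s$ also has length less than $\ell$. Thus $U_k$ has a meridian of length less than $2\ell$, which is a contradiction once $k>2\ell$.
\end{proof}

We use two theorems about compact orientable 3-manifolds, possibly with boundary. A manifold with a Heegaard splitting of distance at least three contains no essential sphere, disc, annulus or torus \cite[Theorem 3.1]{Scharlemann}. If such a manifold has non-empty boundary, then its mapping class group is finite \cite[Theorem 27.1]{Johannson}.

\begin{proposition}
\label{Prop:Shorten}
For all $K$ and $T$, there is $L$ with the following property. Let $U$ and $W$ be handlebodies with boundary $S$, and let $p,q\in\Gamma$ satisfy:
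\begin{enumerate}
\item $d_Z(p,q)\leq K$ for all $Z\neq S$;
\item each of $\pi_S(p)$ and $\pi_S(q)$ is within $K$ of both $\calD(U)$ and $\calD(W)$;
\item $d_S(p,q)\geq L$.
\end{enumerate}
Then at least one of the following holds:
\begin{enumerate}
\item[(a)] some curve $c\in N_1(U)\cap N_1(W)$ has $d_S(p,c)\leq d_S(p,q)-T$;
\item[(b)] some $f\in\Gamma$ preserves both $U$ and $W$ and has $d_S(p,fq)\leq d_S(p,q)-T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that for every $k$ there is a counterexample $(U_k,W_k,p_k,q_k)$ with $L=k$. By translating, we may assume that $p_k=1$.

\smallskip
\emph{Step 1. Passing to a limit.}
Choose a hierarchy path from $1$ to $q_k$. The lengths of these paths tend to infinity. Pass to a diagonal subsequence so that, for each $t$, the $t$th vertex is eventually a fixed element $h_t$. Arrange also that, for each curve, the statements that it is a meridian of $U_k$ and that it is a meridian of $W_k$ are each eventually true or eventually false. Let $\calD$ and $\calE$ be the sets of curves that are eventually meridians of $U_k$ and of $W_k$, respectively.

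By (1) and Theorem \ref{Thm:Facts}(4), the numbers $d_Z(h_t,h_u)$ for $Z\neq S$ are bounded in terms of $K$. It follows that $d_S(h_t,h_u)$ tends to infinity with $|u-t|$. Apply Lemma \ref{Lem:Short} to the elements $h_t^{-1}$ and $h_t^{-1}q_k$, and to each of the handlebodies $h_t^{-1}U_k$ and $h_t^{-1}W_k$. This gives a finite set $\calX$ such that $h_t\calX$ meets both $\calD$ and $\calE$ for all large $t$.

The distance between $\calD$ and $\calE$ is at least three. Otherwise, one fixed curve would satisfy (a) for all large $k$.

\smallskip
\emph{Step 2. A maximal pair of compression bodies.}
For non-empty multicurves $\Delta$ and $\Delta'$, neither of which has parallel components, let
\[A(\Delta,\Delta')=\{t: h_t\Delta\subset\calD\text{ and }h_t\Delta'\subset\calE\}.\]
Since $\calX$ is finite, at least one of these sets has positive upper density in $\mathbb N$. Among the pairs for which this holds, choose one with the largest total number of components, and put $A=A(\Delta,\Delta')$.

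Let $B$ be the compression body obtained from $S\times I$ by attaching 2-handles along $\Delta$ and capping off any spheres. The kernel of $\pi_1(S)\to\pi_1(B)$ is the normal closure $\ncl{\Delta}$. Define $B'$ similarly from $\Delta'$, and let $M=B\cup_S B'$. For $t\in A$ and all large $k$, the map $h_t$ extends to embeddings of $B$ in $U_k$ and of $B'$ in $W_k$. So it takes the meridians of $B$ into $\calD$, and those of $B'$ into $\calE$. Hence this splitting of $M$ has distance at least three. The image of the mapping class group of $M$ in that of $\partial M$ is therefore finite. (This is trivially so if $\partial M$ is empty.) Let $n$ be its order.

We claim that if $f\in\Gamma$, and $h_tf\Delta\subset\calD$ for a set of $t\in A$ of positive upper density, then $f\Delta\subset\ncl{\Delta}$. Suppose that a component $y$ of $f\Delta$ is not in $\ncl{\Delta}$. For each such $t$ and all large $k$, both $y$ and $\Delta$ bound discs in $h_t^{-1}U_k$. If they cross, surger the disc bounded by $y$ along an outermost sub-disc of the discs bounded by $\Delta$. This gives two curves that bound discs, that meet $\Delta$ in fewer points than $y$ does, and whose normal closure contains $y$. At least one of them is not in $\ncl{\Delta}$. Repeating this, we reach a meridian $y'$ of $h_t^{-1}U_k$ that is disjoint from $\Delta$ and is not in $\ncl{\Delta}$.

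The curve $y'$ lies in a finite set that depends only on $y$ and $\Delta$. So, for each $t$, one choice of $y'$ works for infinitely many $k$, and then $h_ty'\in\calD$. Furthermore, one choice of $y'$ works for a set of $t$ of positive upper density. Thus $A(\Delta\cup y',\Delta')$ has positive upper density, contrary to maximality. This proves the claim. The corresponding statement for $\Delta'$ and $\calE$ has the same proof.

\smallskip
\emph{Step 3. Recurrence.}
Let $s$ be a large integer. For any $m$, consider those $t\in A$ for which $[t,t+m]$ contains at most $ns$ elements of $A$. There are at most $ns$ such $t$ in any interval of length $m$. So, if $m$ is large enough, the remaining elements of $A$ have positive upper density. There are only finitely many possibilities for $h_t^{-1}h_{t+j}$ with $0\leq j\leq m$.

We may therefore find integers $0=s_0<s_1<\dots<s_n\leq m$, with consecutive differences at least $s$, elements $f_0,\dots,f_n\in\Gamma$, and a set $A'$ of positive upper density, such that
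\[t+s_i\in A\quad\text{and}\quad h_{t+s_i}=h_tf_i\qquad\text{for all }t\in A'\text{ and all }i.\]
Applying the claim at the times $t\in A'$ gives $f_i\Delta\subset\ncl{\Delta}$. Applying it at the times $t+s_i$ gives $f_i^{-1}\Delta\subset\ncl{\Delta}$. So $f_i$ preserves $\ncl{\Delta}$, and hence it extends to a homeomorphism of $B$. Similarly, it extends over $B'$.

\smallskip
\emph{Step 4. Producing the symmetry.}
Choose an extension of each $f_i$ to $M$. There are $n+1$ of these, so two of them, with indices $i<j$, have isotopic restrictions to $\partial M$. Thus $f_if_j^{-1}$ extends to a homeomorphism of $M$ that preserves $B$ and $B'$ and is the identity on $\partial M$. It therefore extends over any manifolds attached to $\partial M$.

Fix $t\in A'$, and put $u=t+s_i$ and $v=t+s_j$. For all large $k$, we deduce that
\[f=h_tf_if_j^{-1}h_t^{-1}=h_uh_v^{-1}\]
preserves both $U_k$ and $W_k$. Since $fh_v=h_u$, and $h_u$ and $h_v$ lie in this order on a hierarchy path from $1$ to $q_k$,
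\[d_S(1,fq_k)\leq d_S(1,h_u)+d_S(h_v,q_k)\leq d_S(1,q_k)-d_S(h_u,h_v)+C',\]
where $C'$ is uniform. As $v-u\geq s$, we can ensure by the choice of $s$ that $d_S(h_u,h_v)\geq T+C'$. So (b) holds for all large $k$, which is a contradiction.
\end{proof}

\section{The equivalence problem}
\label{Sec:Equivalence}

The following result confines the search for an equivalence to a set of polynomial size.

\begin{proposition}
\label{Prop:HullsMeet}
There is a uniform constant $K$ such that, if $d(\phi)\geq5$ and $\psi\in H\phi H$, then some element taking $(V,\phi V)$ to $(V,\psi V)$ has the form $p'p^{-1}$, where $p\in\Hull_K(1,\phi)$ and $p'\in\Hull_K(1,\psi)$.
\end{proposition}

\begin{proof}
Let $W=\phi V$. For any $h$ taking $(V,W)$ to $(V,\psi V)$, put $x=h^{-1}$ and $y=h^{-1}\psi$. Then $\mu$ and $x\mu$ contain meridians of $V$, while $\phi\mu$ and $y\mu$ contain meridians of $W$. Choose $h$ to minimise the distance $\delta$ between $[1,\phi]_S$ and $[x,y]_S$. Let $p$ be a median of $1,\phi,x$, and let $q$ be a median of $x,y,p$. We will show that every $d_Z(p,q)$ is uniformly bounded.

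Consider first $Z\neq S$. If $Z$ were wild for both handlebodies, then Lemma \ref{Lem:Wild} would give a curve in $N_2(V)\cap N_2(W)$, and so $d(\phi)\leq4$. Hence $Z$ is tame for at least one of them. If it is tame for $V$, then $\pi_Z(1)$ is near $\pi_Z(x)$, and so $\pi_Z(p)$ is near $\pi_Z(x)$. If it is tame for $W$, then $\pi_Z(\phi)$ is near $\pi_Z(y)$, and $\pi_Z(p)$ is near $[x,\phi]_Z$. In both cases $\pi_Z(p)$ is near $[x,y]_Z$, and hence near $\pi_Z(q)$.

Now consider $Z=S$. Approximate the geodesics between the projections of $1,\phi,x,y$ by a tree, with uniform additive error. If the segments $[1,\phi]$ and $[x,y]$ in this tree intersect, then $p$ corresponds to a point on both, and so $d_S(p,q)$ is uniformly bounded. Otherwise, $p$ and $q$ correspond to the endpoints of the shortest arc joining the two segments. Then $d_S(p,q)$ differs from $\delta$ by a uniformly bounded amount. This arc lies in both $[1,x]$ and $[\phi,y]$. By quasiconvexity, $\pi_S(p)$ and $\pi_S(q)$ are therefore near both $\calD(V)$ and $\calD(W)$.

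In the latter case, apply Proposition \ref{Prop:Shorten} with a large uniform $T$. Conclusion (a) is impossible, since $d(\phi)\geq3$. If (b) held, then replacing $h$ by $hf^{-1}$ would replace $(x,y)$ by $(fx,fy)$. The new value of $\delta$ would exceed $d_S(p,fq)$ by at most a uniform constant, and so would be smaller than the old one. Hence $d_S(p,q)<L$.

It follows that $p$ lies in both $\Hull_K(1,\phi)$ and $\Hull_K(x,y)$, for a uniform $K$. Then $p'=hp$ lies in $\Hull_K(1,\psi)$, and $h=p'p^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Equivalence}]
Take $K$ as above, and apply {\sc List hull} to $\phi$ and to $\psi$. For each $p$ in the first list and $p'$ in the second, put $h=p'p^{-1}$ and $h'=\phi^{-1}h^{-1}\psi$. Test whether $h$ and $h'$ both lie in $H$. Schleimer \cite{Schleimer} showed that membership in $H$ can be decided in polynomial time. If some pair passes the test, then $\psi=h\phi h'$. If none does, then $\psi\notin H\phi H$, by Proposition \ref{Prop:HullsMeet}.

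The linear bound on word length follows from Proposition \ref{Prop:HullsMeet} and the diameter bound in Theorem \ref{Thm:Facts}(7).
\end{proof}

\section{Hempel distance and the homeomorphism problem}
\label{Sec:Distance}

Throughout this section, $W=\phi V$. If $c$ is a multicurve that cuts $Z$, or an element of $\Gamma$, let $e_Z(c)$ be the distance from $\pi_Z(c)$ to $[1,\phi]_Z$. An inequality involving $e_Z(c)$ refers only to domains that $c$ cuts.

\begin{definition}
A curve $c$ is \emph{$K$-close} if $e_Z(c)\leq K$ for every domain $Z$ that it cuts.
\end{definition}

The completion of a $K$-close curve lies in $\Hull_{K'}(1,\phi)$, where $K'$ depends only on $K$. So {\sc List hull} produces all such curves. Our aim is to find a shortest path from $N_1(V)$ to $N_1(W)$ that consists of them. The next two lemmas give a way to replace a curve by one whose projections are controlled.

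\begin{lemma}
\label{Lem:First}
For each $K$, there is $K'$ with the following property. Let $c$ be a non-peripheral curve in a domain $X$, and suppose that $e_Z(c)>K'$ for some $Z\subsetneq X$. Then there is $Y\subsetneq X$ such that:
\begin{enumerate}
\item $c$ cuts $Y$ and $e_Y(c)>K$;
\item $e_Z(\partial Y)\leq K'$ for all $Z\subsetneq X$;
\item $e_X(\partial Y)\leq e_X(c)+K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a completion of $c$, and let $m$ be a median of $1,\phi,q$. Up to uniform additive error, $d_Z(m,q)$ equals $e_Z(c)$ if $c$ cuts $Z$, and equals zero otherwise. Choose $K_1$ to exceed $K$ by a large uniform constant, and $K'$ to exceed $K_1$ by a large uniform constant.

Follow a hierarchy path from $m$ to $q$. Let $p$ be its first vertex such that $d_Y(m,p)>K_1$ for some $Y\subsetneq X$. This exists by hypothesis. Since $\pi_Y(p)$ is near $[m,q]_Y$, we obtain (1). By the choice of $p$, we have $d_Z(m,p)\leq K_1+C$ for every $Z\subsetneq X$. Also, $d_X(m,p)$ exceeds $e_X(c)$ by at most a uniform constant. By Theorem \ref{Thm:Facts}(4), $\pi_Z(\partial Y)$ is near $[m,p]_Z$ whenever it is defined. Since $\pi_Z(m)$ is near $[1,\phi]_Z$, this gives (2) and (3).
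\end{proof}

\begin{lemma}
\label{Lem:Select}
For each $K$, there is $K''$ with the following property. Let $\calW$ be a set of curves. Suppose that whenever $c\in\calW$ and $e_Y(c)>K$ for a domain $Y\neq S$, the set $\calW$ contains either a component of $\partial Y$ or a non-peripheral curve $c'$ in $Y$ with $e_Y(c')\leq K$. Then for every $c\in\calW$, there is $c^*\in\calW$ such that
\[e_S(c^*)\leq e_S(c)+K''\qquad\text{and}\qquad e_Z(c^*)\leq K''\ \text{ for all }Z\neq S.\]
\end{lemma}

\begin{proof}
Let $K'$ be given by Lemma \ref{Lem:First}. Start with $X_0=S$ and $c_0=c$. Given a non-peripheral curve $c_j\in\calW$ in $X_j$, stop if $e_Z(c_j)\leq K'$ for all $Z\subsetneq X_j$. Otherwise, let $X_{j+1}\subsetneq X_j$ be the domain provided by Lemma \ref{Lem:First}, and let $c_{j+1}\in\calW$ be the curve provided by the hypothesis. Stop if $c_{j+1}$ is a component of $\partial X_{j+1}$. The number of steps is at most $3g$.

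We claim that for $j\geq1$, the quantities $e_S(\partial X_j)-e_S(c)$ and $e_Z(\partial X_j)$, for $Z\neq S$, are bounded above in terms of $K$ and $j$. For $j=1$, this is Lemma \ref{Lem:First}. For the inductive step, let $Z$ be cut by $\partial X_{j+1}$. If $Z\subsetneq X_j$ or $Z=X_j$, use Lemma \ref{Lem:First} and the inequality $e_{X_j}(c_j)\leq K$. Otherwise, $\partial X_j$ also cuts $Z$. The two boundaries are disjoint, so their projections to $Z$ are near each other, and the claim follows.

Let $c^*=c_j$ be the final curve, and let $Z$ be a domain that it cuts. If $\partial X_j$ cuts $Z$, the required bound follows from the claim. If not, then $c_j$ is non-peripheral in $X_j$, and either $Z=X_j$ or $Z\subsetneq X_j$. The bound then follows from the choice of $c_j$ or from the stopping rule.
\end{proof}

\begin{proposition}
\label{Prop:Middle}
Let $n=\max\{d(\phi),4\}$. There is a uniform constant $K$ such that $N_2(V)\cap N_{n-2}(W)$ contains a $K$-close curve.
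\end{proposition}

\begin{proof}
Let $\calW=N_2(V)\cap N_{n-2}(W)$, which is non-empty. We first check the hypothesis of Lemma \ref{Lem:Select}. Suppose that $c\in\calW$, that $Y\neq S$, and that $e_Y(c)$ exceeds a large uniform constant. Take a geodesic from $c$ to a nearest meridian of $W$.

If one of its vertices misses $Y$, then this vertex is not $c$. It therefore lies in $N_{n-3}(W)$, and so $\partial Y\subset N_{n-2}(W)$. If every vertex cuts $Y$, then $\pi_Y(c)$ is near the projection of a meridian of $W$, by Theorem \ref{Thm:Facts}(2). In this case $Y$ must be wild for $W$, since otherwise $\pi_Y(c)$ would be near $\pi_Y(\phi)$. By Lemma \ref{Lem:Wild}, $\partial Y\subset N_2(W)\subset N_{n-2}(W)$. The same argument gives $\partial Y\subset N_2(V)$. So every component of $\partial Y$ lies in $\calW$, as required.

Choose $c\in\calW$ with $e_S(c)$ minimal, and let $c^*$ be given by Lemma \ref{Lem:Select}. It remains to bound $e_S(c^*)$.

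In a hyperbolic graph, if two quasiconvex sets are sufficiently far apart, then a shortest path between them stays a bounded distance from every geodesic joining them. So there is a uniform $d_0\geq5$ such that, if $d(\phi)\geq d_0$, every curve in $\calW$ is near $[1,\phi]_S$. We may therefore assume that $n<d_0$.

Let $q$ be a completion of $c^*$, and let $p$ be a median of $1,\phi,q$. Then $d_Z(p,q)$ is uniformly bounded for $Z\neq S$, and $d_S(p,q)$ differs from $e_S(c^*)$ by a uniformly bounded amount. Since $n<d_0$, the set $\pi_S(q)$ is near both $\calD(V)$ and $\calD(W)$. By quasiconvexity, so is $\pi_S(p)$.

Apply Proposition \ref{Prop:Shorten} with a large uniform $T$. In case (a), we obtain a curve $c'\in N_1(V)\cap N_1(W)\subset\calW$. In case (b), we obtain the curve $c'=fc^*\in\calW$. In either case, there is a uniform $C'$, independent of $T$, with
\[e_S(c')\leq e_S(c^*)-T+C'\leq e_S(c)+K''-T+C'.\]
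For $T>K''+C'$, this contradicts the choice of $c$. So $d_S(p,q)<L$, and $e_S(c^*)$ is uniformly bounded.
\end{proof}

\begin{proposition}
\label{Prop:Ends}
For each $K$, there is $K'$ with the following property. Let $c$ be a $K$-close curve, and let $U$ be $V$ or $W$. Then among the curves of $N_1(U)$ that are nearest to $c$, at least one is $K'$-close.
\end{proposition}

\begin{proof}
Let $a$ be a meridian of $U$ that lies in $\mu$ or in $\phi\mu$. Let $\calW$ be the set of curves in $N_1(U)$ that are nearest to $c$, and let $j$ be their distance from $c$. Since $N_1(U)$ is quasiconvex, each of them is near $[a,c]_S$. So $e_S$ is bounded on $\calW$ in terms of $K$. It therefore suffices to check the hypothesis of Lemma \ref{Lem:Select}.

Suppose that $b\in\calW$, that $Y\neq S$, and that $e_Y(b)$ exceeds $K$ by a large uniform constant. Take a geodesic from $b$ to $c$. By Theorem \ref{Thm:Facts}(2), one of its vertices misses $Y$, and this vertex is not $b$. Hence every curve in $Y$, including the components of $\partial Y$, is within distance $j$ of $c$.

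The domain $Y$ is wild for $U$. Otherwise, a meridian disjoint from $b$ would cut $Y$, and so $\pi_Y(b)$ would be near $\pi_Y(a)$. By Lemma \ref{Lem:Wild}, $N_1(U)$ contains either a component of $\partial Y$ or a non-peripheral curve in $Y$ whose projection is near $\pi_Y(a)$. This curve lies in $\calW$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Distance}]
Let $n=\max\{d(\phi),4\}$, and let $c$ be given by Proposition \ref{Prop:Middle}. Proposition \ref{Prop:Ends} provides $c'\in N_1(V)$ within distance $1$ of $c$, and $c''\in N_1(W)$ within distance $n-3$ of $c$. All three curves are $K$-close, for a uniform $K$. Join $c'$ to $c''$ by a geodesic as in Theorem \ref{Thm:Facts}(3). It has length at most $n-2$. Its vertices are $K_1$-close for a uniform $K_1$: for $Z\neq S$ this is the defining property of the geodesic, and for $Z=S$ it follows from hyperbolicity. So each vertex lies in $p\mu$ for some $p\in\Hull_{K_2}(1,\phi)$, where $K_2$ is uniform.

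The algorithm is now as follows.
\begin{enumerate}
\item Apply {\sc List hull} with the constant $K_2$, and list the curves $py$, for $p$ in its output and $y\in\mu$.
\item Compute normal coordinates for these curves in a fixed one-vertex triangulation of $S$. Each generator of $\Gamma$ is realised by a fixed sequence of flips, so this takes polynomial time and the weights have polynomially many digits.
\item Form the graph on the listed curves in which two are adjacent if their geometric intersection number is zero. By \cite[Theorem 1.1]{Lackenby}, this number can be computed in time polynomial in the logarithms of the weights.
\item Apply {\sc Disjoint from a meridian} to $py$ and to $\phi^{-1}py$, to determine which vertices lie in $N_1(V)$ and which lie in $N_1(W)$.
\item Find the length $m$ of a shortest path in this graph from a vertex of the first kind to a vertex of the second. Output $\max\{m+2,4\}$.
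\end{enumerate}
Each step takes polynomial time. The path found in the last step shows that $d(\phi)\leq m+2$, and the geodesic constructed above shows that $m\leq n-2$. So the output is $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Homeo}]
Since $2g\geq4$, Theorem \ref{Thm:Distance} determines whether either splitting has distance greater than $2g$. Suppose that $d(\phi)>2g$, exchanging $\phi$ and $\psi$ if necessary.

Scharlemann and Tomova \cite{ST} proved that, for Heegaard surfaces $P$ and $Q$ of a closed orientable 3-manifold, either the distance of $P$ is at most twice the genus of $Q$, or $Q$ is isotopic to $P$ or to a stabilisation of $P$. So any homeomorphism $M_\phi\to M_\psi$ can be isotoped to take one Heegaard surface to the other. It may exchange the two handlebodies, and it may reverse the orientation of $S$.

Fix an orientation-reversing homeomorphism $r$ of $V$. We deduce that $M_\phi$ and $M_\psi$ are homeomorphic if and only if at least one of
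\[\psi,\qquad\psi^{-1},\qquad r\psi r^{-1},\qquad r\psi^{-1}r^{-1}\]
lies in $H\phi H$. Conjugation by $r$ is a fixed automorphism of $\Gamma$, so words for these four elements can be written down in linear time. Since $d(\phi)\geq5$, each can be tested using Theorem \ref{Thm:Equivalence}.
\end{proof}

\end{document}
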